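\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2cm]{geometry}
\newtheorem{Th}{Theorem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\K}{\mathsf K}
\newcommand{\T}{\mathsf T}

\begin{document}

\title[Convergence to plane waves in tilted Bianchi cosmologies]
{Global convergence to vacuum plane waves in tilted Bianchi cosmologies of types IV, V and VII$_h$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
{\small
\begin{quote}
\noindent{\bf Abstract.}
Expanding spatially homogeneous solutions of the Einstein equations with a tilted $\gamma$-law perfect fluid and zero cosmological constant are studied. Using explicit Lyapunov functions, we prove that in Bianchi types IV, V and VII$_h$ every solution with $2/3<\gamma<2$ converges to a single vacuum plane wave. This proves a conjecture of Hervik, van den Hoogen and Coley, with no exceptional set of initial data. The same holds in type VI$_h$ for $h\le -4$ and $2(1-h)/(1-3h)<\gamma<2$. In type VII$_h$ the limit is anisotropic for almost all data.
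\medskip
\end{quote}
}

\section*{Introduction}
Bianchi models of type VII$_h$ are the most general spatially homogeneous cosmologies that contain the open Friedmann universe. With a positive cosmological constant their fate is described by Wald's theorem~\cite{W83}. Without it, Collins and Hawking~\cite{CH73} found that approach to isotropy is exceptional, and the expected final states are the gravitational plane waves of Lukash~\cite{L75}. The stability of these waves has been studied both for fluids moving orthogonally to the homogeneous slices~\cite{BS86,HW93,WE97} and for general, or tilted, fluids~\cite{BH03,CH05}. Coley and Hervik~\cite{CH05} proved that for $\gamma>2/3$ plane waves are the only attracting equilibria of the tilted type VII$_h$ system. Hervik, van den Hoogen and Coley~\cite[Conjecture 3.1]{HHC05} conjectured that in types IV and VII$_h$ with $2/3<\gamma<2$ the density parameter $\Omega$ tends to zero, except for a set of solutions of measure zero. They also observed numerically that the geometric variables tend to constants, although the fluid velocity may approach a limit cycle or a torus. Tilted models have been analysed globally in smaller classes, such as irrotational type V~\cite{HW92} and type II~\cite{HLSU10}, but we know of no earlier proof of the conjecture.

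Here the conjecture and the convergence of the geometry are proved for all initial data (Theorem~\ref{T2}). The proof also covers type V with vorticity and a part of type VI$_h$, whose equilibria were classified in~\cite{HHLC07}. Its main step does not depend on the matter model: convergence to a plane wave follows from the dominant energy condition and a lower bound on the pressures (Theorem~\ref{T1}).

Section~\ref{sec1} contains the equations, and section~\ref{sec2} describes the plane waves. A Lyapunov function for general matter is constructed in section~\ref{sec3}. In section~\ref{sec4} we prove the conjecture and show that almost every type VII$_h$ solution has an anisotropic limit. The last section restates the results in physical variables and lists the cases left open.

\section{Problem statement}
\label{sec1}
Consider a smooth metric $-dt^2+g(t)$, where $g(t)$ is left-invariant on a three-dimensional non-unimodular Lie group. Its Einstein tensor is set equal to the energy-momentum tensor. The kernel $\mathfrak u$ of $\tr\ad$ is a two-dimensional abelian ideal of the Lie algebra. Choose a left-invariant orthonormal frame with $e_2,e_3\in\mathfrak u$, and identify $\mathfrak u$ with $\mathbb C$ by $e_2=1$, $e_3=i$. For one of the two choices of $e_1$,
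\begin{gather*}
 [e_1,z]=-aMz,\quad Mz=(1+im)z+n\bar z,\quad z\in\mathfrak u,\qquad a>0,\ m\in\mathbb R,\ n\in\mathbb C.
\end{gather*}
Write the second fundamental form $\frac12\partial_t g$ as $a\K$, the energy density as $a^2\rho$, the momentum density as $a^2j=a^2(j_1e_1+j_\perp)$, and the spatial stress as $a^2\T$, where
\begin{align*}
 \K e_1&=ke_1+w, & \K z&=\re(w\bar z)e_1+\phi z+\sigma\bar z,\\
 \T e_1&=p_1e_1+\varsigma, & \T z&=\re(\varsigma\bar z)e_1+p z+\Pi\bar z .
\end{align*}
Here $k,\phi,p_1,p$ are real and $w,\sigma,\varsigma,\Pi,j_\perp$ are complex. A prime denotes the derivative with respect to $\eta=\int_0^t a\,dt$.

The rotation of the frame is fixed by $e_l'=-Be_l$, where $Be_1=ke_1+2w$ and $Bz=\phi z+\sigma\bar z$. Then $a'=-ka$ and $M'=[B|_{\mathfrak u},M]$, and the Einstein evolution equations for the matrix $\K$ are
\begin{gather*}
 \K'=-2\phi\K+[B,\K]-a^{-2}\Ric+\T+\tfrac12(\rho-\tr\T)I.
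\end{gather*}
The Ricci tensor of $g$ is given by $a^{-2}\Ric e_1=-2(1+|n|^2)e_1$ and $a^{-2}\Ric z=-2z-2(1-im)n\bar z$. With the notation
\begin{gather*}
 \theta=k+2\phi,\quad u=2k+\phi,\quad S=\tfrac12(\rho-p_1)+|w|^2,\quad P=\Pi+w^2,
\end{gather*}
we obtain the system
\begin{gather}
\label{MS}
\begin{split}
 k'&=-2\phi k+2+2|n|^2-2|w|^2+\tfrac12(\rho+p_1)-p,\\
 \phi'&=-2(\phi^2-1)+S,\\
 \sigma'&=-2\phi\sigma+2(1-im)n+P,\\
 w'&=(k-3\phi)w-\sigma\bar w+\varsigma,\\
 n'&=-2im\sigma,\qquad m'=2\im(\sigma\bar n).
\end{split}
\end{gather}
The Gauss and Codazzi constraints are
\begin{gather}
\label{con}
\begin{split}
 \rho&=u\phi-3-|\sigma|^2-|n|^2-|w|^2,\\
 j_1&=2\big(\phi-k+\re(\sigma\bar n)\big),\qquad j_\perp=-(3-im)w-n\bar w .
\end{split}
\end{gather}
Up to the choice of frame, these are the equations of~\cite[\S2]{CH05}, normalized by $a$ instead of the Hubble scalar $H=a\theta/3$. The usual density and shear parameters are
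\begin{gather*}
 \Omega=\frac{3\rho}{\theta^2},\qquad \Sigma^2=\frac{(k-\phi)^2+3|\sigma|^2+3|w|^2}{\theta^2},\qquad \Sigma\ge0,
\end{gather*}
and the first constraint can be written as $\Omega+\Sigma^2+(9+3|n|^2)/\theta^2=1$.

The quantity $\lambda=m^2-|n|^2$ is constant. It equals $1/h>0$ in type VII$_h$, zero in types IV and V, and $1/h<0$ in type VI$_h$. In type V, $m=n=0$. Throughout the paper we assume that $\lambda\ge-1/4$.

Our main example is a perfect fluid with rest energy density $a^2\mu>0$, pressure $(\gamma-1)a^2\mu$, $2/3<\gamma<2$, and four-velocity $\Gamma(\partial_t+v)$. Here $v=v_1e_1+v_\perp$, $V=|v|<1$ and $\Gamma=(1-V^2)^{-1/2}$. For such a fluid
\begin{gather}
\label{fl}
\begin{split}
 &\rho=\mu\Gamma^2\big(1+(\gamma-1)V^2\big),\quad j=\gamma\mu\Gamma^2v,\quad \T=\gamma\mu\Gamma^2v\otimes v+(\gamma-1)\mu I,\\
 &|\Pi|=\tfrac\gamma2\mu\Gamma^2|v_\perp|^2,\quad p-|\Pi|=(\gamma-1)\mu,\quad \rho-p_1=(2-\gamma)\mu+2|\Pi| .
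\end{split}
\end{gather}
Put $N=(a^2\mu)^{1/\gamma}\Gamma$ and $y=\Gamma^{2-\gamma}v$. The Euler equations state that $N(\partial_t+v)$ is divergence free and that the covector $\mathbf p=N^{\gamma-1}g(y,\cdot)$ satisfies $\partial_t\mathbf p=\mathbf p\circ\ad v$. In components,
\begin{gather}
\label{eul}
 N'=-(\theta+2v_1)N,\qquad y'=(\gamma-1)(\theta+2v_1)y+\Gamma^{2-\gamma}\mathcal B,
\end{gather}
where $\mathcal B=-Bv+\langle v_\perp,Mv_\perp\rangle e_1-v_1M^{T}v_\perp$. Since $\langle v,\mathcal B\rangle=-\langle v,\K v\rangle$, we have either $v\equiv0$ or
\begin{gather}
\label{lny}
 (\ln|y|)'=(\gamma-1)(\theta+2v_1)-\langle v,\K v\rangle/V^{2}.
\end{gather}
Solving \eqref{eul} for $v'$ gives
\begin{gather}
\label{veq}
 v'=\frac{(\gamma-1)(\theta+2v_1)(1-V^2)+(2-\gamma)\langle v,\K v\rangle}{1-(\gamma-1)V^2}\,v+\mathcal B .
\end{gather}
The problem is to describe, as $t\to\infty$, all solutions that are expanding ($H>0$) at $t=0$.

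\section{Plane-wave solutions}
\label{sec2}
System \eqref{MS}, \eqref{con} has the particular solutions
\begin{gather}
\label{pw}
 \phi=1,\quad \sigma=n,\quad w=0,\quad k=1+|n|^2+\rho/2,\quad p_1=-j_1=\rho,
\end{gather}
where $m$, $|n|$ and $\rho$ are constant and the other matter variables vanish. They are the homogeneous plane waves, with null radiation if $\rho>0$ and vacuum if $\rho=0$; see~\cite{WE97,HHC05}. The argument of $n$ can be changed by rotating the frame and has no geometric meaning. The vacuum wave with $n=0$ is the Milne universe.

We measure the deviation from this family by $\epsilon=\phi-1$, $\xi=\sigma-n$ and $w$. A solution is said to {\it converge to a plane wave} if it is defined for all $\eta\ge0$ and, as $\eta\to\infty$, the functions $\epsilon,\xi,w$ tend to zero while $k,m,|n|,\rho$ have finite limits. By \eqref{con}, the limits are then related as in \eqref{pw}.

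Assume from now on the dominant energy condition, which holds for the fluid \eqref{fl}. It gives $\rho\ge|j_1|$ and $\rho\ge|p_1|$. Adding the first two constraints, we get
\begin{gather}
\label{dev}
 (\rho+j_1)+|\xi|^2+|w|^2=\epsilon(u+3).
\end{gather}
By \eqref{con}, $u\phi\ge3$. Hence $u$, $\phi$ and $\theta=(u+3\phi)/2$ never vanish and have the same sign. An expanding solution therefore remains expanding, and it satisfies
\begin{gather}
\label{apr}
 u>0,\quad \phi\ge1,\quad \theta\ge3,\quad \rho+|\sigma|^2+|n|^2+|w|^2\le u\phi\le\theta^2/3 .
\end{gather}

For the fluid, define $\tau$ by $d\tau=H\,dt=\theta\,d\eta/3$, $\tau(0)=0$. The Raychaudhuri equation reads
\begin{gather}
\label{ray}
 \frac{d\ln H}{d\tau}=-1-q,\qquad q=2\Sigma^2+\frac{3(\rho+\tr\T)}{2\theta^2}\ge2\Sigma^2,
\end{gather}
because $\rho+\tr\T=\mu\Gamma^2\big(3\gamma-2+(2-\gamma)V^2\big)$. So $H$ decreases, and $a$ and $a\K$ are bounded. By \eqref{eul} and \eqref{lny}, the quantities $g$, $g^{-1}$, $\ln N$ and $|y|$ are bounded on every finite interval of $t\ge0$. In particular $V$ stays away from $1$ on such intervals. Consequently, every expanding fluid solution exists for all $t\ge0$.

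\section{Stability analysis}
\label{sec3}

1. {\bf Basic identity}. Put $\xi\bar n=\ell+iD$ with real $\ell$ and $D$. From \eqref{MS} and the first constraint we obtain $m'=2D$ and
\begin{align}
 (k+\phi)'&=1-\phi^2-2\ell-|\xi|^2-p-2|w|^2,\label{kp}\\
 \xi'&=(2im-2\phi)\xi-2\epsilon n+P,\label{xi}\\
 (\ell+iD)'&=(4im-2\phi)(\ell+iD)-2\epsilon|n|^2+2im|\xi|^2+P\bar n.\label{lD}
\end{align}
If $p\ge0$, the only term of indefinite sign in \eqref{kp} is $-2\ell$. We remove it by adding a mixed term. Corrections of this kind are a standard device for oscillating systems; see, for example,~\cite{R04,S18}. Fix a constant $b$ with $0<b\le1/4$ and $b\ge-\lambda$, and define
\begin{gather*}
 Z=m^2+b=|n|^2+\lambda+b,\qquad X=\frac{mD-2b\ell}{2Z},\qquad W=\frac{1-4b}{4}\ln\frac Zb\ge0 .
\end{gather*}
Since $Z'=4mD$, we have $W'=(1-4b)mD/Z$, and \eqref{lD} gives
\begin{align*}
 X'={}&-2\phi X+\frac{D^2+m^2(2\ell+|\xi|^2)+4bmD+2b\epsilon|n|^2-4mDX}{Z}\\
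 &+\frac{m\im(P\bar n)-2b\re(P\bar n)}{2Z}.
\end{align*}
Add \eqref{kp} and use $-2X-2b\ell/Z=-mD/Z$. The result is
\begin{gather}
\label{id}
 (k+\phi+X+W)'=-(\phi^2-1)+\frac{2b\epsilon|n|^2}{Z}-2\epsilon X-Q-R,
\end{gather}
where
\begin{gather*}
 Q=\frac{b|\xi|^2-D^2+4mDX}{Z},\qquad R=p+2|w|^2-\frac{m\im(P\bar n)-2b\re(P\bar n)}{2Z}.
\end{gather*}
From $Z|\xi|^2=\ell^2+D^2+(\lambda+b)|\xi|^2$ it follows that
\begin{gather}
\label{Q}
 Q=4X^2+\frac{b(1-4b)\ell^2+b(\lambda+b)|\xi|^2}{Z^2},
\end{gather}
and each term here is non-negative. Moreover, $|n|^2\le Z$ and $m^2+4b^2\le Z$, so that $|m\im(z\bar n)-2b\re(z\bar n)|\le Z|z|$ for all $z\in\mathbb C$. Taking $z=P$, and then $z=\sigma$ with $\ell=\re(\sigma\bar n)-|n|^2$ and $D=\im(\sigma\bar n)$, we get
\begin{gather}
\label{RX}
 R\ge p+2|w|^2-\tfrac12|P|,\qquad X\ge-\tfrac12|\sigma|\ge-\tfrac12\sqrt{u\phi}.
\end{gather}

2. {\bf Lyapunov function}. The next statement applies, in particular, to all matter that satisfies the dominant energy condition and has non-negative principal pressures.

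\begin{Th}
\label{T1}
Let $\lambda\ge-1/4$. Suppose that an expanding solution is defined for all $t\ge0$, satisfies the dominant energy condition, and obeys
\begin{gather}
\label{press}
 p-|\Pi|\ge-\tfrac16(\rho-p_1).
\end{gather}
Then it converges to a plane wave \eqref{pw}.
\end{Th}
\begin{proof}
Take $b=1/4$, so that $W=0$, and consider
\begin{gather*}
 G=k+\tfrac23\phi+X=\frac u2+\frac\phi6+X .
\end{gather*}
Since $u/2+\phi/6\ge\sqrt{u\phi/3}$, estimate \eqref{RX} gives
\begin{gather*}
 G\ge\Big(1-\frac{\sqrt3}{2}\Big)\Big(\frac u2+\frac\phi6\Big).
\end{gather*}
By \eqref{id}, \eqref{Q} and the equation for $\phi$,
\begin{gather*}
 G'\le-\tfrac13(2\epsilon+\epsilon^2)+\tfrac12\epsilon-2\epsilon X-4X^2-R-\tfrac13S .
\end{gather*}
We have $-2\epsilon X-4X^2\le\epsilon^2/4$. Also, \eqref{RX} and \eqref{press} give $R+S/3\ge|\Pi|+|w|^2-|P|/2\ge|P|/2$. Therefore
\begin{gather*}
 G'\le-\tfrac16\epsilon-\tfrac12|P| .
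\end{gather*}
It follows that, over the whole future of the solution,
\begin{gather}
\label{bnd}
 \sup(u+\phi)<\infty,\qquad \int(\epsilon+|P|)\,d\eta<\infty .
\end{gather}

We next show, without using \eqref{press}, that \eqref{bnd} implies
\begin{gather}
\label{lim}
 \eta\to\infty,\qquad \epsilon,\ \xi,\ w,\ \rho+j_1\to0,\qquad m\text{ and }|n|\text{ converge}\qquad\text{as }t\to\infty .
\end{gather}
By \eqref{apr}, the functions $k,\sigma,n,m,w,\rho,S$ are bounded. Since $d(1/a)/dt=k$, the function $1/a$ grows at most linearly in $t$, so $\eta\to\infty$. The function $\epsilon\ge0$ is integrable and has a bounded derivative, hence $\epsilon\to0$. Then $\xi$, $w$ and $\rho+j_1$ tend to zero by \eqref{dev}. Equation \eqref{xi} gives $|\xi|'\le-2|\xi|+2\epsilon|n|+|P|$ almost everywhere, so $\xi$ is integrable. Therefore $m'=2\im(\xi\bar n)$ is integrable, and $m$ and $|n|^2=m^2-\lambda$ converge. This proves \eqref{lim}.

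Finally, $X\to0$ and $G$ is monotone and bounded. Hence $k$ converges, and so does $\rho$ by \eqref{con}.
\end{proof}

\section{Asymptotic analysis}
\label{sec4}

1. {\bf Vacuum limit}. We return to the perfect fluid and put $\delta=(3\gamma-2)/(2-\gamma)>0$. The inequality $\delta>-\lambda$ always holds in types IV, V and VII$_h$. In type VI$_h$ it means $\gamma>2(1-h)/(1-3h)$.

\begin{Th}
\label{T2}
Let $2/3<\gamma<2$, $\lambda\ge-1/4$ and $\delta>-\lambda$. Then every expanding perfect fluid solution converges to a vacuum plane wave. In particular,
\begin{gather}
\label{main}
 \Omega\to0,\qquad \Sigma^2\to\frac{n_\ast^2}{3+n_\ast^2}\qquad\text{as }t\to\infty,
\end{gather}
where $n_\ast=\lim|n|$.
\end{Th}
\begin{proof}
Suppose first that $\gamma\ge4/5$. By \eqref{fl}, condition \eqref{press} holds, and Theorem~\ref{T1} applies. Assume that $\lim\rho>0$. Then \eqref{lim} gives
\begin{gather*}
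 \frac{j_1}{\rho}=\frac{\gamma v_1}{1+(\gamma-1)V^2}\to-1 .
\end{gather*}
Since $1+(\gamma-1)V^2-\gamma V=(1-V)(1-(\gamma-1)V)$, this forces $v\to-e_1$, and so $|y|\to\infty$. On the other hand, \eqref{lny} gives $(\ln|y|)'\to(\gamma-2)\lim k$, which is negative because $\lim k\ge1$. This contradiction shows that $\rho\to0$.

In the rest of the proof $2/3<\gamma<4/5$. Now \eqref{press} may fail, and another Lyapunov function is needed. The letter $C$ denotes constants that depend on the solution.

{\it Step 1: decay of $v$ and $w$.} Put $A=3/\theta\le1$ and $\omega=N^\gamma/H^2=A^2\mu\Gamma^\gamma$. By \eqref{fl}, $\omega\le\frac32A^2\rho=\frac92\Omega\le\frac92$. Equations \eqref{eul} and \eqref{ray} give
\begin{gather*}
 \frac{d\ln\omega}{d\tau}=2+2q-\gamma(3+2Av_1).
\end{gather*}
The eigenvalues of $A\K$ are at least $1-2\Sigma$. Let $r=(1-\gamma)/\gamma\ge1/4$. If $v\not\equiv0$, then \eqref{lny} gives
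\begin{gather*}
 \frac{d}{d\tau}\ln\big(|y|\omega^{-r}\big)\le-1+2\Sigma-2r-4r\Sigma^2\le-\tfrac12 .
\end{gather*}
Up to a power and a constant factor, $|y|\omega^{-r}$ is the monotone function of~\cite[Theorem 3.5]{CH05}. We conclude that $V\le|y|\le Ce^{-\tau/2}$ and that $\Gamma$ is bounded.

Next, \eqref{MS} gives $(a|w|)'\le(-\theta+k-\phi+|\sigma|)a|w|+a|\varsigma|$ almost everywhere. Here $k-\phi+|\sigma|\le2\theta\Sigma/\sqrt3$ and $|\varsigma|\le\mu\Gamma^2V^2$. For $\zeta=a|w|/(H\omega)$ we obtain
\begin{gather*}
 \frac{d\zeta}{d\tau}\le\big(3\gamma-4+2\sqrt3\,\Sigma-q+2V\big)\zeta+\Gamma^2V^2\le\big(-\tfrac1{10}+2V\big)\zeta+\Gamma^2V^2,
\end{gather*}
since $2\sqrt3\,\Sigma-2\Sigma^2\le3/2$. Hence $\zeta\le Ce^{-\tau/10}$ and $|w|^2/\mu=\zeta^2\omega\Gamma^\gamma\le Ce^{-\tau/5}$.

{\it Step 2: an equation for $S$.} By \eqref{fl},
\begin{gather*}
 S=\mu\Big(\frac{2-\gamma}{2}+E\Big),\qquad E=\frac\gamma2\Gamma^2|v_\perp|^2+\frac{|w|^2}{\mu}\ge0 .
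\end{gather*}
By \eqref{apr}, all of $k,\phi,\sigma,w,n,m$ are $\mathcal O(\theta)$, so \eqref{veq} gives $|v'|\le C\theta V$. From $\mu=N^\gamma\Gamma^{-\gamma}a^{-2}$ we get $\mu'/\mu=(2-\gamma)k-2\gamma\phi+\mathcal O(\theta V)$. Together with the equation for $w$, this yields $|E'|\le C\theta(V^2+|w|^2/\mu)$. Therefore
\begin{gather}
\label{Seq}
 \frac{S'}{S}=(2-\gamma)k-2\gamma\phi+f,\qquad \int|f|\,d\eta\le C\int e^{-\tau/5}\,d\tau<\infty .
\end{gather}

{\it Step 3: the Lyapunov function.} Choose $b\in(0,1/4]$ with $-\lambda\le b<\delta$. Put $c=2(1-\gamma)/(2-\gamma)$, so that $1-2c=\delta$ and $1-c=\gamma/(2-\gamma)$. By \eqref{RX} and \eqref{fl},
\begin{gather*}
 -R\le(1-\gamma)\mu\le cS=c\phi'+2c(\phi^2-1).
\end{gather*}
Insert this bound and \eqref{Q} into \eqref{id}, and add $\epsilon W'=2(1-4b)\epsilon(X+b\ell/Z)$ to both sides:
\begin{align*}
 (k+X)'+(1-c)\phi'+\phi W'\le{}&-\delta(\phi^2-1)+2b\epsilon-8b\epsilon X-4X^2\\
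 &+b(1-4b)\Big(\frac{2\epsilon\ell}{Z}-\frac{\ell^2}{Z^2}\Big).
\end{align*}
The last bracket is at most $\epsilon^2$. With $Y=X+b\epsilon$, the right-hand side is thus at most $-(\delta-b)(\phi^2-1)-4Y^2$. Dividing by $\phi$ and writing $\beta=\phi'/\phi^2$, we find
\begin{gather}
\label{G1}
 \Big[\frac{k+Y}{\phi}+(1-c-b)\ln\phi+W\Big]'\le-(\delta-b)\epsilon-\frac{4Y^2}{\phi}-(k+Y)\beta .
\end{gather}

It remains to remove the term $k\beta$. Since $\rho+j_1>0$, identity \eqref{dev} shows that $\phi>1$. Define
\begin{gather*}
 s=\frac{S}{\phi^2-1},\qquad \chi=1-\phi^{-2},\qquad \psi(s)=s-2-2\ln\frac s2\ge0,\qquad \Phi=\chi\psi(s).
\end{gather*}
Then $\beta=\chi(s-2)$, $\chi'=2\beta/\phi$ and $s'/s=S'/S-2\phi(s-2)$. For every $s>0$ we have $(s-2)\psi(s)\le(s-2)^2$. Hence, by \eqref{Seq},
\begin{gather}
\label{G2}
 \Phi'=\beta\frac{S'}{S}-2\chi\phi(s-2)^2+\frac{2\chi(s-2)\psi(s)}{\phi}\le\beta\big((2-\gamma)k-2\gamma\phi+f\big)-2\phi\beta^2 .
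\end{gather}
Now set
\begin{gather*}
 \mathcal G=2+\frac{k+Y}{\phi}+\Big(\frac{3\gamma}{2-\gamma}-b\Big)\ln\phi+W+\frac{\Phi}{2-\gamma}.
\end{gather*}
Since $\phi\beta=(\ln\phi)'$, inequalities \eqref{G1} and \eqref{G2} give
\begin{gather*}
 \mathcal G'\le-(\delta-b)\epsilon-\Big(\frac{4Y^2}{\phi}+Y\beta+\frac{2\phi\beta^2}{2-\gamma}\Big)+|f||\beta|\le-(\delta-b)\epsilon+|f||\beta| .
\end{gather*}
By \eqref{RX},
\begin{gather*}
 \frac{k+Y}{\phi}\ge\frac{u}{2\phi}-\frac12-\frac12\sqrt{\frac u\phi}\ge\frac{u}{4\phi}-\frac34,\qquad\text{so}\qquad \mathcal G\ge1+\frac{u}{4\phi}+\ln\phi+\frac\Phi2 .
\end{gather*}
As $|s-2|\le2\psi(s)+C$, we have $|\beta|\le C\mathcal G$. By \eqref{Seq} and Gronwall's inequality, $\mathcal G$ is bounded and $\epsilon$ is integrable. Thus $\phi$ and $u$ are bounded, and $S=\phi'+2\epsilon(\phi+1)\ge0$ is integrable. By \eqref{fl}, $|P|\le S$. This proves \eqref{bnd}, and hence \eqref{lim}.

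Since $\theta\ge3$, we have $\tau\to\infty$, so $V\to0$ and $j_1/\rho\to0$. Together with $\rho+j_1\to0$ this gives $\rho\to0$. Then $k$ converges by \eqref{con}. In both ranges of $\gamma$, formula \eqref{main} follows from \eqref{pw}.
\end{proof}

2. {\bf Anisotropy of the limit}. By \eqref{main}, the shear parameter tends to zero exactly when the limit is the Milne universe. This always happens in type V. For type VII$_h$ we obtain the following precise form of the conclusion of Collins and Hawking~\cite{CH73}, valid also for negative pressure.

First we introduce coordinates on the set of data. Let $\lambda>0$, and orient $\mathfrak u$ so that $m=\sqrt{\lambda+|n|^2}$. Take
\begin{gather*}
 x=(n,\xi,\rho,v)\in\mathcal D=\mathbb C^2\times(0,\infty)\times\{V<1\}.
\end{gather*}
Formulas \eqref{fl} determine $j$ and $\T$. The last constraint in \eqref{con} is a real linear system for $w$ with determinant $9+\lambda$. The second constraint determines $k-\phi$, and the first becomes
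\begin{gather}
\label{quad}
 3\phi^2+\big(2\re(\sigma\bar n)-j_1\big)\phi=3+\rho+|\sigma|^2+|n|^2+|w|^2 .
\end{gather}
This equation has exactly one positive root, and the root is simple. So $\mathcal D$ parametrizes all expanding data up to the scale $a(0)$.

\begin{Th}
\label{T3}
In type {\rm VII}$_h$ with $2/3<\gamma<2$, the data in $\mathcal D$ for which $\Sigma\to0$ form a set of Lebesgue measure zero. Hence almost every solution converges to a vacuum plane wave with $n_\ast>0$.
\end{Th}
\begin{proof}
The equations for $n$, $\xi$, $v$ and the energy balance
\begin{gather}
\label{en}
 \rho'=(k-2\phi)\rho-\tr(\K\T)-2j_1
\end{gather}
form a system $x'=F(x)$. By \eqref{fl}, \eqref{veq} and \eqref{quad}, $F$ extends smoothly to a neighbourhood of the closure of $\mathcal D$. Let $\mathcal I\subset\mathcal D$ be the set of data with $\Sigma\to0$. By Theorem~\ref{T2}, $(n,\xi,\rho)\to0$ along each orbit from $\mathcal I$.

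{\it Step 1: along such an orbit $v$ converges.} Equation \eqref{veq} is asymptotically autonomous in the ball $V\le1$, with the limit equation
\begin{gather}
\label{v0}
\begin{split}
 v'&=\alpha(v)v+V^2e_1-v_1v+i\sqrt\lambda\,v_1v_\perp,\\
 \alpha(v)&=\frac{(1-V^2)\big(3\gamma-4+2(\gamma-1)v_1\big)}{1-(\gamma-1)V^2}.
\end{split}
\end{gather}
We use Thieme's theorem~\cite[\S4]{T92}. Suppose that the limit flow on a compact set has finitely many equilibria, each of them an isolated invariant set, that every orbit converges to an equilibrium, and that there is no homoclinic orbit or heteroclinic cycle. Then every solution of the asymptotically autonomous equation in this set converges to an equilibrium.

For $v\ne0$ put $\nu=v_1/V$. Equation \eqref{v0} gives
\begin{gather*}
 V'=\alpha V,\qquad \nu'=V(1-\nu^2).
\end{gather*}
So the equilibria lie on the invariant axis $v_\perp=0$, and there are finitely many of them. Along any non-zero orbit, $\nu$ has a limit in each time direction. If this limit is not $\pm1$, then $V$ is integrable and tends to zero. If it is $\pm1$, then $V'=\alpha(\pm Ve_1)V+o(1)$, where the leading term has finitely many zeros, so $V$ converges. Thus every orbit tends to an equilibrium in both time directions.

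A cycle avoiding $0$ would have constant $\nu$ and so would lie on the axis, which is impossible. If $\gamma\ne4/3$, the point $0$ is a sink or a source and belongs to no cycle. If $\gamma=4/3$, then $\alpha$ has the sign of $\nu$ for $0<V<1$. An orbit issuing from $0$ then has $\nu>0$ from some moment on and tends to $e_1$, while no non-constant orbit issues from $e_1$. Hence there are no cycles, homoclinic ones included. Each equilibrium is an isolated invariant set, because a non-constant orbit staying near it for all time would be homoclinic. Thieme's theorem therefore applies.

{\it Step 2: local analysis.} Every orbit from $\mathcal I$ converges to one of finitely many equilibria $x_\ast=(0,0,0,v_\ast e_1)$. Let $\mathcal I_d$ be the set of points of $\mathcal I$ whose forward orbit stays in the ball $|x-x_\ast|\le d$. Preimages of null sets under the integer-time maps of the flow are null. So it suffices to prove that, for each $x_\ast$, the set $\mathcal I_d$ is null for some $d>0$.

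Suppose that the Jacobian $J$ of $F$ at $x_\ast$ has an eigenvalue with positive real part. By the centre-stable manifold theorem~\cite[Theorem III.7]{Sh87}, all points whose forward orbits stay sufficiently close to $x_\ast$ lie on a $C^1$ submanifold of positive codimension. This settles the first case.

Suppose now that $J$ has no such eigenvalue. The subspace $n=\xi=\rho=0$ is invariant and carries the flow \eqref{v0}. If $v_\ast\ne0$, then $\alpha(v_\ast e_1)=0$, and $J$ has the eigenvalues $-v_\ast(1\pm i\sqrt\lambda)$. Hence $v_\ast\ge0$.

Put $\vartheta=(\xi,\rho)$. If $\vartheta=0$, then $w=0$ and \eqref{quad} gives $\phi=1$, so $\vartheta'=0$. Therefore $\vartheta'=\mathcal A(x)\vartheta$ near $x_\ast$, with a smooth matrix $\mathcal A$. By \eqref{xi} and \eqref{en}, $\mathcal A(x_\ast)$ is block triangular with the eigenvalues
\begin{gather*}
 -2\pm2i\sqrt\lambda,\qquad -\frac{3\gamma-2+(2-\gamma)v_\ast^2+2\gamma v_\ast}{1+(\gamma-1)v_\ast^2}.
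\end{gather*}
Choose $\kappa>0$ so that their real parts are less than $-4\kappa$. Below, $d$ is small and $C$ does not depend on $d$ or on the orbits.

Along an orbit from $\mathcal I_d$, the propagator of $\mathcal A(x(\eta))$ from $\eta_1$ to $\eta_2\ge\eta_1$ is bounded by $Ce^{-3\kappa(\eta_2-\eta_1)}$. Since $\big||n|'\big|\le2m|\xi|$ and $n\to0$, we get
\begin{gather*}
 |\vartheta(\eta)|+|n(\eta)|\le Cd\,e^{-3\kappa\eta}.
\end{gather*}
Let $\Delta x$ be the difference of two such orbits. It solves a linear system whose matrix is within $Cd$ of $J$, so $|\Delta x(\eta)|\le Ce^{\kappa\eta}|\Delta x(0)|$. Subtracting the equations for the two orbits gives
\begin{align*}
 \Delta\vartheta'&=\mathcal A(x)\Delta\vartheta+\mathcal O\big(d\,e^{-2\kappa\eta}|\Delta x(0)|\big),\\
 \Delta n'&=-2im\Delta n+\mathcal O\big(|\Delta\vartheta|+d\,e^{-2\kappa\eta}|\Delta x(0)|\big).
\end{align*}
The first equation yields $|\Delta\vartheta(\eta)|\le Ce^{-2\kappa\eta}\big(|\Delta\vartheta(0)|+d|\Delta x(0)|\big)$. In the second one $m$ is real and $\Delta n\to0$. Integrating over $[0,\infty)$, we obtain
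\begin{gather*}
 |\Delta n(0)|\le C\big(|\Delta\vartheta(0)|+d|\Delta x(0)|\big).
\end{gather*}
For small $d$ this implies $|\Delta n(0)|\le C\big(|\Delta\vartheta(0)|+|\Delta v(0)|\big)$. So $\mathcal I_d\subset\mathbb R^8$ is the graph of a Lipschitz function over a subset of $\mathbb R^6$, and it has measure zero.
\end{proof}

\section{Conclusion}
Since $d(1/a)/dt=k\to1+n_\ast^2$, Theorem~\ref{T2} gives, in physical variables,
\begin{gather*}
 tH\to\frac{3+n_\ast^2}{3(1+n_\ast^2)},\qquad t^2a^2\rho\to0,\qquad t\to\infty .
\end{gather*}
Thus every expanding tilted fluid model of type IV, V or VII$_h$ with $2/3<\gamma<2$ becomes vacuum dominated, and its normalized geometry approaches that of one plane wave. The lower bounds on $\gamma$ cannot be decreased. For $0<\gamma\le2/3$ the open Friedmann models have $\Omega\not\to0$. In type VI$_h$ with $2/3<\gamma<2(1-h)/(1-3h)$, the Collins solutions have constant $\Omega>0$; see~\cite{HHLC07}.

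We have not determined the rate of convergence, or the final behaviour of the fluid velocity when $n_\ast>0$. Type VI$_h$ with $-4<h<0$ is not covered, because the two conditions $b\le1/4$ and $b\ge-\lambda$ used in \eqref{Q} are then incompatible.

\end{document}
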